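# Losing Treewidth at a Sublogarithmic Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a graph $G$, we want to remove as few vertices as possible so that what remains lies in a class $\mathcal H$ of graphs of treewidth less than $t$. Gupta, Lee, Li, Manurangsi and Włodarczyk obtained an $O(\log t)$-approximation by reducing this task to a partitioning problem, $k$-Subset Vertex Separator.

We improve the ratio to $O(\log t/\log\log t)$ with a deterministic algorithm parameterized by $t$. This gives sublogarithmic ratios for $k$-Treewidth Vertex Deletion, Planar-$\mathcal F$ Vertex Deletion and $k$-Path Transversal, among others.

The main step is an $O(\log k/\log\log k)$-approximation for $k$-Subset Vertex Separator, which also handles vertex weights. We round a labeling relaxation by growing regions around sets of terminals. An entropy argument shows that one of these regions always has a light boundary.

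## 1 Introduction

Fix a class $\mathcal H$ of graphs. An instance of $\mathcal H$-Vertex Deletion is a graph $G$, and the task is to find a minimum-size set $X\subseteq V(G)$ with $G\setminus X\in\mathcal H$. We consider classes of bounded treewidth. These cover Vertex Cover and Feedback Vertex Set. They also cover Planar-$\mathcal F$ Vertex Deletion, in which $\mathcal H$ is defined by a finite list $\mathcal F$ of forbidden minors, at least one of them planar.

The problem is NP-hard even for fixed classes. One therefore looks for approximation algorithms that take polynomial time for each fixed $\mathcal H$, and asks how the ratio grows with the treewidth bound $t$. Two general approaches are known.

- **Protrusions.** Fomin et al. [FLMS12] gave a randomized algorithm for Planar-$\mathcal F$ Vertex Deletion whose ratio depends only on $\mathcal F$. Włodarczyk [Wło25] obtained such a result for weighted graphs. These ratios are implicit or grow very quickly with $t$.
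- **Partitioning into small pieces.** Gupta et al. [GLLMW19] reduced the problem to $k$-Subset Vertex Separator with $k=O(t\log t)$. With Lee's bicriteria $O(\log k)$-approximation for that problem [Lee19], this gives the ratio $O(\log t)$.

To our knowledge neither logarithmic bound has been improved. Sharma and Włodarczyk [SW26] cite $O(\log t)$ as the known ratio for treewidth deletion and note that no absolute constant is known. Moreover, the spreading-metric relaxation behind Lee's algorithm has integrality gap $\Omega(\log k)$. On a large cubic expander it can give every vertex length $O(1/\log k)$, while every solution deletes a constant fraction of the vertices.

Is this logarithm inherent in the problems, or only in the relaxation? We show that a stronger relaxation can be solved in fixed-parameter time and rounded with a smaller loss.

### 1.1 Our Results

A class is *hereditary* if it is closed under taking induced subgraphs. All our algorithms are deterministic, and we assume $t,k\ge4$ throughout.

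**Theorem 1.** *Let $\mathcal H$ be a hereditary class, closed under disjoint unions, whose graphs have treewidth at most $t-1$. Suppose $\mathcal H$-Vertex Deletion can be solved exactly in time $f(n,\mathsf{OPT})$, where $f$ is nondecreasing. Then it has an $O(\log t/\log\log t)$-approximation with running time*
$$\Big(2^{O(t^2\log^3t)}+f\big(n,O(t\log t)\big)\Big)\cdot n^{O(1)}.$$

The main theorem of [GLLMW19] yields the ratio $O(\log t)$ in this setting. Closure under disjoint unions is not listed among its hypotheses, but its proof uses this property when it combines the solutions for different components. For minor-closed classes we do not need the assumption.

**Corollary 2.** *For every minor-closed class $\mathcal H$ of treewidth at most $t$, $\mathcal H$-Vertex Deletion has an $O(\log t/\log\log t)$-approximation running in time $O_{\mathcal H}(1)\cdot n^{O(1)}$. In particular, if $\mathcal F$ contains a planar graph on at most $h$ vertices, where $h\ge4$, then Planar-$\mathcal F$ Vertex Deletion has an $O(\log h/\log\log h)$-approximation running in time $O_{\mathcal F}(1)\cdot n^{O(1)}$.*

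For the standard width parameters the algorithms are uniform: a single algorithm takes $k$ as part of its input. In $k$-Path Transversal, the goal is to destroy all simple paths on $k$ vertices.

**Corollary 3.** *The $k$-Treewidth, $k$-Pathwidth and $k$-Treedepth Vertex Deletion problems, as well as $k$-Path Transversal, have $O(\log k/\log\log k)$-approximations running in time $2^{k^{O(1)}}n^{O(1)}$.*

All of these follow from one result on graph partitioning. An instance of weighted $k$-Subset Vertex Separator consists of a graph $G$, nonnegative vertex weights $w$, and a set $R\subseteq V(G)$ of *terminals*. We seek a minimum-weight set $S\subseteq V(G)$ such that every component of $G\setminus S$ contains at most $k$ terminals. Terminals may be deleted.

**Theorem 4.** *Weighted $k$-Subset Vertex Separator has an $O(\log k/\log\log k)$-approximation running in time $2^{O(k^2\log k)}n^{O(1)}$.*

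The bound of $k$ terminals per component is met without any slack. Theorem 4 improves the ratio of [Lee19] already for unit weights and $R=V(G)$, the case known as $k$-Vertex Separator or Component Order Connectivity.

Our running times are larger than those of [GLLMW19, Lee19]. We do not settle whether an absolute constant ratio is possible.

### 1.2 Techniques

**The relaxation.** We give every vertex $v$ a probability distribution $p_v$ over labels and a length $x_v$. Each label may be used by at most $k$ terminals. For every edge $uv$, the total variation distance between $p_u$ and $p_v$ must be at most $x_u+x_v$.

This is a vertex version of the Kleinberg–Tardos relaxation for Uniform Metric Labeling [KT02]. Gupta et al. [GLLMW19] used that problem, with candidate pieces as labels, for edge separators. Taking all small sets of terminals as labels would cost $n^{\Theta(k)}$ time. We first solve the spreading-metric relaxation and use its solution to keep only $2^{O(k\log k)}n$ labels, losing a factor of $5$.

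**The rounding.** The Kleinberg–Tardos rounding bounds the probability that a given edge is cut. This is not enough for vertex deletion, because a vertex may have many neighbors, each with its own chance of receiving a different label. We use region growing [LR99, GVY96] instead. Roughly, if the volume of a ball grows by a factor of at most $2^M$ while its radius grows by $\eta$, then some intermediate ball has boundary weight $O((M+1)/\eta)$ times its volume. The usual logarithmic bound corresponds to $M=\Theta(\log k)$ and constant $\eta$.

We choose both the center set and the radius differently. View the labels as sets of at most $k$ terminals. Draw a random terminal $r$, and then independent labels $C_1,C_2,\dots$ containing it. Let $I_j$ be the information that $C_{j+1}$ reveals about $r$ once $C_1,\dots,C_j$ are known. The first label leaves at most $k$ possibilities for $r$, so
$$I_1+I_2+\cdots\le\log k.$$
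We show that, around a suitable subset of some label, the volume grows by a factor of only $2^{O(1+I_j)}$ over a radius of order $1/j$. Region growing then loses $O(j+jI_j)$. Comparing the sum above with the harmonic series gives an index $j\le\lceil\sqrt{\log k}\rceil$ with $jI_j=O(\log k/\log\log k)$.

### 1.3 Related Work

Spreading metrics are due to Even et al. [ENRS00]. Lee [Lee19] rounds them with the decomposition of Călinescu, Karloff and Rabani [CKR05]. A relaxation with a variable for each small piece also appears in the work of Bansal, Reichman and Umboh [BRU17].

Using the chain rule to find a step that reveals little information is the standard argument of correlation rounding [BRS11, RT12]. Intersecting a few random sets is familiar from dependent random choice [FS11]. For $0$-Extension, Fakcharoenphol et al. [FHRT03] improved $O(\log k)$ to $O(\log k/\log\log k)$, also by choosing among many scales. There $k$ is the total number of terminals, while here it is the number allowed in one piece.

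Our contributions are the reduction of the label set (Lemma 8) and the rounding (Lemmas 9–11). The passage from Theorem 4 to Theorem 1 is that of [GLLMW19].

## 2 Preliminaries

We write $G=(V,E)$ and $n=|V|$, and $\mathsf{OPT}$ is the optimal value of the problem under discussion. Logarithms are in base $2$. Constants in $O(\cdot)$ are absolute unless a subscript says otherwise. Weights are rational, and polynomial factors in running times include their encoding length. We put $w(S)=\sum_{v\in S}w_v$ and $H_J=\sum_{j=1}^J1/j$.

**Total variation.** For distributions $p,q$ on a finite set,
$$d_{TV}(p,q)=\sum_\ell\max\{p(\ell)-q(\ell),0\}=1-\sum_\ell\min\{p(\ell),q(\ell)\}.$$
This is a metric. If an event depends on $j$ independent samples, then its probabilities under $p$ and under $q$ differ by at most $j\cdot d_{TV}(p,q)$. The distance from a point to a set is the minimum distance to one of its elements, and is infinite for the empty set.

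**Separators.** We use two known results.

**Lemma 5** ([GLLMW19, Section 3]). *Let $G$ have treewidth at most $t-1$, let $R\subseteq V(G)$, and let $k$ be a positive integer. There is a set $X$ of at most $t|R|/k$ vertices such that every component of $G\setminus X$ has at most $k$ vertices of $R$.*

**Theorem 6** ([GVY04]). *The following problem, Node Multiway Cut, has a deterministic polynomial-time $2$-approximation. Given a vertex-weighted graph and pairwise nonadjacent vertices $s_1,\dots,s_m$, find a minimum-weight set of other vertices whose removal leaves no path between any two of the $s_i$.*

## 3 Vertex Deletion

In this section we derive Theorem 1 and its corollaries from Theorem 4, using the iterative refinement of [GLLMW19].

*Proof of Theorem 1.* Let $\gamma(k)=O(\log k/\log\log k)$ be an integer upper bound on the ratio in Theorem 4. Choose $k$ with $t\le k=O(t\log t)$ and $t\gamma(k)\le k/2$. Then $\gamma:=\gamma(k)=O(\log t/\log\log t)$.

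Let $S^*$ be an optimal solution. We maintain a feasible solution $R$, initially $V$. Lemma 5, applied to $G\setminus S^*$, shows that the unit-weight instance $(G,R)$ of $k$-Subset Vertex Separator has a solution of size at most $\mathsf{OPT}+t|R|/k$. Theorem 4 therefore finds a solution $Y$ of that instance with
$$|Y|\le\gamma\cdot\mathsf{OPT}+|R|/2.$$

Let $Q$ be the vertex set of a component of $G\setminus Y$. Since $\mathcal H$ is hereditary, both $R\cap Q$ and $S^*\cap Q$ are feasible for $G[Q]$. The first has at most $k$ vertices, so we can solve $G[Q]$ exactly in time $f(n,k)$. The second shows that these optimal solutions have total size at most $\mathsf{OPT}$.

Let $R'$ consist of $Y$ and all these solutions. It is feasible because $\mathcal H$ is closed under disjoint unions, and
$$|R'|\le(\gamma+1)\mathsf{OPT}+|R|/2.$$
Replace $R$ by $R'$ and repeat. After $\lceil\log n\rceil+1$ rounds we have $|R|\le2(\gamma+1)\mathsf{OPT}+1/2$. By integrality, $|R|\le2(\gamma+1)\mathsf{OPT}$. The time bound follows from $k^2\log k=O(t^2\log^3t)$. ∎

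### 3.1 Applications

*Proof of Corollary 3.* The four target classes are hereditary, are closed under disjoint unions, and have treewidth at most $k$. Each problem has a uniform exact algorithm running in time $2^{(k+\mathsf{OPT})^{O(1)}}n^{O(1)}$. See [GLLMW19, Section 3.1] for the width parameters and [Lee19] for paths. Apply Theorem 1 with $t=k+1$. ∎

*Proof of Corollary 2.* Every solution for $\mathcal H$ is also a solution of $t$-Treewidth Vertex Deletion. Corollary 3 thus gives a set $X$ of size $O(\log t/\log\log t)\cdot\mathsf{OPT}$ such that $G\setminus X$ has treewidth at most $t$.

The class $\mathcal H$ is defined by finitely many forbidden minors [RS04], so it is definable in monadic second-order logic. Hence $\mathcal H$-Vertex Deletion can be solved exactly on $G\setminus X$ in time $O_{\mathcal H}(n)$ [ALS91, Bod96]. This solution has size at most $\mathsf{OPT}$, and we return its union with $X$.

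For the second statement, graphs that exclude a planar minor on at most $h$ vertices have treewidth $h^{O(1)}$ [CC16]. ∎

## 4 $k$-Subset Vertex Separator

Section 4.1 introduces and solves the relaxation. Section 4.2 contains the entropy argument, and Section 4.3 uses it to cut the graph into pieces with at most $2k^2$ terminals each. Section 4.4 reduces this number to $k$.

### 4.1 A Labeling Relaxation

**Definition 7.** A *fractional $k$-labeling* of $(G,R)$ consists of a finite set $L$ of labels and, for every vertex $v$, a distribution $p_v$ on $L$ and a number $x_v\ge0$. Writing $\rho(u,v)=d_{TV}(p_u,p_v)$, we require:

- **(F1)** $\rho(u,v)\le x_u+x_v$ for every edge $uv$.
- **(F2)** For every $\ell\in L$, the set $R_\ell=\{r\in R:p_r(\ell)>0\}$ has at most $k$ elements.

Its *cost* is $\sum_v w_vx_v$.

**Lemma 8.** *In time $2^{O(k\log k)}n^{O(1)}$ one can compute a fractional $k$-labeling with cost at most $5\cdot\mathsf{OPT}$ and $|L|\le2^{O(k\log k)}n$.*

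*Proof.* Let $S^*$ be an optimal solution. We first solve the following form of the spreading-metric relaxation, with nonnegative variables $z_v$ and $a_{r,v}$:
$$
\begin{aligned}
\text{minimize}\quad&\sum_v w_vz_v\\
\text{subject to}\quad&a_{r,r}=1,\qquad\sum_{r'\in R}a_{r,r'}\le k&&(r\in R),\\
&|a_{r,u}-a_{r,v}|\le z_u+z_v&&(r\in R,\ uv\in E).
\end{aligned}
$$
Its value is at most $\mathsf{OPT}$. To see this, let $z$ be the indicator of $S^*$. Let $a_{r,\cdot}$ be the indicator of the component of $r$ in $G\setminus S^*$, or of $\{r\}$ if $r\in S^*$.

Now fix an optimal solution $(z,a)$. Let $d$ be the shortest-path distance in $G$ when each edge $uv$ has length $z_u+z_v$. Form a graph $\Gamma$ on $R$ by joining distinct terminals at distance at most $1/2$. The constraints give $a_{r,r'}\ge1-d(r,r')$, so $\Gamma$ has maximum degree at most $2k$.

Let $L$ consist of a dummy label $\bot$ and all nonempty sets $T\subseteq R$ such that $|T|\le k$ and $\Gamma[T]$ is connected. Each such $T$ is the vertex set of a walk in $\Gamma$ with fewer than $2k$ steps. Hence $|L|\le1+n(2k)^{2k}$, and $L$ can be listed within the time bound.

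We minimize $\sum_v w_vx_v$ over all distributions $p_v$ on $L$ and all $x\ge0$, subject to (F1) and to the rule that a terminal $r$ uses only labels $T\ne\bot$ with $r\in T$. This rule implies (F2). With auxiliary variables for $|p_u(\ell)-p_v(\ell)|$, the problem is a linear program of size polynomial in $n$ and $|L|$. It remains to exhibit a feasible solution of cost at most $5\cdot\mathsf{OPT}$.

Set $x_v=\mathbf 1[v\in S^*]+4z_v$, which has cost at most $5\cdot\mathsf{OPT}$. A vertex $v\in S^*$ puts all its mass on $\{v\}$ if it is a terminal, and on $\bot$ otherwise. Every edge incident to $S^*$ satisfies (F1), since $\rho\le1$.

Consider a component $Q$ of $G\setminus S^*$, and let $T_1,\dots,T_m$ be the vertex sets of the components of $\Gamma[Q\cap R]$. They belong to $L$, and $d(T_i,T_{i'})>1/2$ for $i\ne i'$. For $v\in Q$ define
$$p_v(T_i)=\max\{0,\,1-4d(v,T_i)\},$$
and put the remaining mass on $\bot$. At most one of the values $p_v(T_i)$ is positive, so $p_v$ is a distribution. A terminal in $T_i$ puts all its mass on $T_i$, as required.

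Finally, let $uv$ be an edge inside $Q$. If $m=0$, then $p_u=p_v$. Otherwise, since each endpoint uses at most one label other than $\bot$,
$$\rho(u,v)=\max_i|p_u(T_i)-p_v(T_i)|\le4d(u,v)\le x_u+x_v.\qquad∎$$

### 4.2 A Covering Lemma

The next lemma concerns only set systems. It starts from a fractional partition into small sets and shrinks each set to a core. The cores retain half of the mass, while their neighborhoods have bounded overlap.

**Lemma 9.** *Let $\pi$ be a probability distribution on a finite set $P$. Let $\mathcal C$ be a family of subsets of $P$, each of size at most $k$, with weights $y_C>0$ such that $\sum_{C\ni r}y_C=1$ for all $r\in P$. Put*
$$\rho(r,r')=\sum_{C:\ r\in C,\ r'\notin C}y_C.$$
*For every integer $J\ge1$ there are an index $j\in\{1,\dots,J\}$ and subsets $A_C\subseteq C$ such that, with $M=\dfrac{4\log k}{jH_J}$:*

*(a) $\displaystyle\sum_Cy_C\,\pi(A_C)\ge\frac12$;*

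*(b) for every $r\in P$, the sets $C$ with $\rho(r,A_C)\le\dfrac1{4j}$ have total weight at most $2^{M+2}$.*

*Proof.* Let $q_r$ be the distribution on $\mathcal C$ that gives probability $y_C$ to each set $C$ containing $r$. Then $d_{TV}(q_r,q_{r'})=\rho(r,r')$.

**Choosing $j$.** Draw $\mathbf r$ from $\pi$. Given $\mathbf r$, draw $C_1,\dots,C_{J+1}$ independently from $q_{\mathbf r}$. Let $Z_i=C_1\cap\dots\cap C_i$. Every $Z_i$ contains $\mathbf r$, so $\pi(Z_i)\ge\pi(\mathbf r)>0$. Define
$$I_i=\mathbb E\left[\log\frac{\pi(Z_i)}{\pi(Z_{i+1})}\right].$$
By telescoping and Jensen's inequality,
$$\sum_{i=1}^JI_i\le\mathbb E\left[\log\frac{\pi(C_1)}{\pi(\mathbf r)}\right]\le\log\mathbb E\left[\frac{\pi(C_1)}{\pi(\mathbf r)}\right]\le\log\sum_Cy_C\,|C|\,\pi(C)\le\log k.$$
The last step uses $|C|\le k$ and $\sum_Cy_C\pi(C)=1$. Consequently some $j\le J$ satisfies
$$I_j\le\frac{\log k}{jH_J}=\frac M4.\tag{1}$$
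Fix this $j$.

**Defining the cores.** Call $C\in\mathcal C$ *heavy for* a set $Z\subseteq P$ if $\pi(Z)>0$ and $\pi(Z\cap C)\ge2^{-M}\pi(Z)$. Since $\sum_Cy_C\pi(Z\cap C)=\pi(Z)$, the sets that are heavy for any given $Z$ have total weight at most $2^M$.

For every $r\in P$, whether or not it lies in $C$, let $g_C(r)$ be the probability that $C$ is heavy for the intersection of $j$ independent samples from $q_r$. For all $r,r'\in P$ we then have
$$\sum_Cy_C\,g_C(r)\le2^M\qquad\text{and}\qquad|g_C(r)-g_C(r')|\le j\,\rho(r,r').\tag{2}$$
Set $A_C=\{r\in C:g_C(r)\ge1/2\}$.

**Part (a).** The random variable $\log(\pi(Z_j)/\pi(Z_{j+1}))$ is nonnegative. It exceeds $M$ exactly when $C_{j+1}$ is not heavy for $Z_j$. By (1) and Markov's inequality, this event has probability at most $1/4$.

Given $\mathbf r$, the set $C_{j+1}$ is independent of $Z_j$. Thus $\mathbb E[1-g_{C_{j+1}}(\mathbf r)]\le1/4$. A second application of Markov's inequality gives
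$$\sum_Cy_C\,\pi(A_C)=\Pr\big[g_{C_{j+1}}(\mathbf r)\ge1/2\big]\ge1/2.$$

**Part (b).** If $\rho(r,A_C)\le1/(4j)$, the second inequality in (2) gives $g_C(r)\ge1/4$. By the first inequality, such sets $C$ have total weight at most $4\cdot2^M$. ∎

### 4.3 Rounding the Relaxation

Fix the parameters
$$J=\big\lceil\sqrt{\log k}\,\big\rceil,\qquad\alpha=\left\lceil240J+\frac{160\log k}{H_J}\right\rceil.$$
Since $H_J\ge\ln(J+1)=\Omega(\log\log k)$, we have $\alpha=O(\log k/\log\log k)$.

**Lemma 10.** *Given a fractional $k$-labeling, one can find $S\subseteq V$ with $w(S)\le\alpha\sum_vw_vx_v$ such that every component of $G\setminus S$ has at most $2k^2$ terminals. The running time is $2^k$ times a polynomial in the size of the input.*

The algorithm maintains a set $W$ of remaining vertices, initially $V$. For $U\subseteq W$ define
$$\operatorname{vol}(U)=\sum_{v\in U}w_vx_v,\qquad\operatorname{bd}(U)=\{v\in U:v\text{ has a neighbor in }W\setminus U\}.$$
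Call $U$ *cheap* if it is nonempty, contains at most $2k^2$ terminals, and satisfies
$$w(\operatorname{bd}(U))\le\alpha\operatorname{vol}(U).$$

We look for a cheap set in a short list. Let $P=R\cap W$. A *test function* is one of the following functions on $W$:

- $\varphi(v)=\rho(v,A)$, where $A$ is a nonempty subset of $R_\ell\cap W$ for some $\ell\in L$;
- $\varphi(v)=-\rho(v,P)$, provided $P\ne\emptyset$.

By (F1) and the triangle inequality, every test function satisfies $|\varphi(u)-\varphi(v)|\le x_u+x_v$ on the edges of $G[W]$. The *candidates* are $W$, the singletons in $W$, and the sets
$$U(\varphi,s)=\{v\in W:\varphi(v)-x_v\le s\}$$
for test functions $\varphi$ and real numbers $s$. There are at most $2^k|L|+1$ test functions. Each gives at most $n$ distinct nonempty candidates, which can be listed by sorting.

**Lemma 11.** *If $W\ne\emptyset$, then some candidate is cheap.*

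*Proof.* We begin with a consequence of (F2). For every vertex $v$,
$$\sum_{r\in R}\big(1-\rho(v,r)\big)=\sum_{\ell\in L}\sum_{r\in R_\ell}\min\{p_v(\ell),p_r(\ell)\}\le k.$$
Hence
$$\text{at most $2k$ terminals are within $\rho$-distance $1/2$ of any vertex.}\tag{3}$$

Suppose that no candidate is cheap. This has three immediate consequences.

- We have $P\ne\emptyset$. Otherwise $W$, whose boundary is empty, would be cheap.
- Every $v\in W$ has $w_v>0$ and $x_v<1/\alpha$, because $w_v\ge w(\operatorname{bd}(\{v\}))>\alpha w_vx_v$.
- We have $\operatorname{vol}(W)>0$. Otherwise $x$ vanishes on $W$. For any $r\in P$, the candidate $U(\rho(\cdot,r),0)=\{v\in W:p_v=p_r\}$ would then have empty boundary by (F1), and would be cheap by (3).

Put $\delta=5/\alpha$, and write $\{\varphi\le a\}$ for $\{v\in W:\varphi(v)\le a\}$.

**Step 1: volumes double over distance $\delta$.** Let $\varphi$ be a test function and $a$ a real number such that $\{\varphi<a+\delta\}$ contains at most $2k^2$ terminals. We claim that
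$$\operatorname{vol}\{\varphi\le a+\delta\}\ge2\operatorname{vol}\{\varphi\le a\}.\tag{4}$$
For $s\in[a,a+4/\alpha]$, the bounds $0\le x_v<1/\alpha$ give
$$\{\varphi\le a\}\subseteq U(\varphi,s)\subseteq\{\varphi<a+\delta\}.$$
So $U(\varphi,s)$ has at most $2k^2$ terminals. As it is not cheap, it is either empty or violates the boundary condition. In both cases,
$$w\big(\operatorname{bd}(U(\varphi,s))\big)\ge\alpha\operatorname{vol}\{\varphi\le a\}.$$
If $v$ lies in this boundary and $u\in W$ is a neighbor of $v$ outside $U(\varphi,s)$, then
$$\varphi(v)-x_v\le s<\varphi(u)-x_u\le\varphi(v)+x_v.$$
Thus $v$ lies in the boundary only for $s$ in an interval of length $2x_v$. Integrating over $s$ gives
$$4\operatorname{vol}\{\varphi\le a\}\le\int_a^{a+4/\alpha}w\big(\operatorname{bd}(U(\varphi,s))\big)\,ds\le2\operatorname{vol}\{\varphi\le a+\delta\},$$
which proves (4).

**Step 2: half of the volume is close to the terminals.** Apply (4) with $\varphi=-\rho(\cdot,P)$ and $a=-\delta$. This is allowed because $\{\varphi<0\}$ contains no terminal. It shows that the vertices with $\rho(v,P)\ge\delta$ carry at most half of $\operatorname{vol}(W)$. Therefore
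$$W'=\{v\in W:\rho(v,P)\le\delta\}\quad\text{satisfies}\quad\operatorname{vol}(W')\ge\operatorname{vol}(W)/2>0.$$
For each $v\in W$ fix a $\rho$-nearest terminal $\sigma(v)\in P$. Define a distribution on $P$ by
$$\pi(r)=\frac{\operatorname{vol}\{v\in W':\sigma(v)=r\}}{\operatorname{vol}(W')}.$$

**Step 3: applying the covering lemma.** For $\ell\in L$ and $\theta\in[0,1)$, let $C_{\ell,\theta}=\{r\in P:p_r(\ell)>\theta\}$. For nonempty $C\subseteq P$ set
$$y_C=\sum_{\ell\in L}\int_0^1\mathbf 1[C_{\ell,\theta}=C]\,d\theta,$$
and let $\mathcal C$ consist of the sets with $y_C>0$. Each of them lies in some $R_\ell$ and so has at most $k$ elements. For $r,r'\in P$,
$$\sum_{C\ni r}y_C=\sum_\ell p_r(\ell)=1,\qquad\sum_{C:\ r\in C,\ r'\notin C}y_C=\sum_\ell\max\{p_r(\ell)-p_{r'}(\ell),0\}=\rho(r,r').$$
Hence Lemma 9 applies, and its distance agrees with ours on $P$. Let $j$, $M$ and the sets $A_C$ be as it provides.

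Write $B(A,s)=\{v\in W:\rho(v,A)\le s\}$. If $v\in W'$ and $\sigma(v)\in A_C$, then $v\in B(A_C,\delta)$. By Lemma 9(a),
$$\sum_Cy_C\operatorname{vol}\big(B(A_C,\delta)\big)\ge\operatorname{vol}(W')\sum_Cy_C\,\pi(A_C)\ge\frac{\operatorname{vol}(W)}4.\tag{5}$$

If $v\in B(A_C,\frac1{8j})$, then $\rho(v,\sigma(v))\le\frac1{8j}$ because $A_C\subseteq P$. Hence $\rho(\sigma(v),A_C)\le\frac1{4j}$. For each fixed $v$, Lemma 9(b) bounds the total weight of such sets $C$ by $2^{M+2}$. Summing over $v$,
$$\sum_Cy_C\operatorname{vol}\big(B(A_C,\tfrac1{8j})\big)\le2^{M+2}\operatorname{vol}(W).\tag{6}$$

**Step 4: the contradiction.** Let $m=\lfloor\alpha/(40j)\rfloor$, so that $m\delta\le\frac1{8j}$. By the choice of $\alpha$,
$$\frac\alpha{40j}\ge\frac{6J}j+\frac{4\log k}{jH_J}\ge6+M,$$
and therefore $m>M+5$.

Suppose $A_C\ne\emptyset$. Then $\rho(\cdot,A_C)$ is a test function. Since $|A_C|\le k$ and $m\delta\le1/2$, (3) shows that $B(A_C,m\delta)$ has at most $2k^2$ terminals. We may thus apply (4) for $a=\delta,2\delta,\dots,(m-1)\delta$, which gives
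$$\operatorname{vol}\big(B(A_C,\tfrac1{8j})\big)\ge2^{m-1}\operatorname{vol}\big(B(A_C,\delta)\big).$$
This also holds when $A_C=\emptyset$, as both sides vanish. Multiply by $y_C$, sum over $C$, and use (5) and (6). We obtain
$$2^{M+2}\operatorname{vol}(W)\ge2^{m-3}\operatorname{vol}(W),$$
which contradicts $m>M+5$ and $\operatorname{vol}(W)>0$. ∎

*Proof of Lemma 10.* Start with $W=V$ and $S=\emptyset$. While $W\ne\emptyset$, find a cheap candidate $U$ by checking all candidates, add $\operatorname{bd}(U)$ to $S$, and remove $U$ from $W$. Lemma 11 guarantees that such a $U$ exists. There are at most $n$ rounds, which gives the time bound.

The chosen sets partition $V$, so $w(S)\le\alpha\sum_U\operatorname{vol}(U)=\alpha\sum_vw_vx_v$. If an edge joins two different chosen sets, then its endpoint in the earlier one was added to $S$. Thus every component of $G\setminus S$ lies within a single chosen set, and has at most $2k^2$ terminals. ∎

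### 4.4 From $2k^2$ Terminals to $k$

*Proof of Theorem 4.* Lemmas 8 and 10 give, in time $2^{O(k\log k)}n^{O(1)}$, a set $S$ with $w(S)\le5\alpha\cdot\mathsf{OPT}$ such that each component $Q$ of $G\setminus S$ has at most $2k^2$ terminals.

For each component $Q$ with more than $k$ terminals, try all partitions of $Q\cap R$ into groups $T_1,\dots,T_m$ of size at most $k$. There are $2^{O(k^2\log k)}$ such partitions. For each one, add to $G[Q]$ new vertices $s_1,\dots,s_m$, where $s_i$ is adjacent to exactly the vertices of $T_i$, and apply Theorem 6.

After a multiway cut is removed, no component of what remains of $G[Q]$ contains terminals from two groups. Each such component therefore has at most $k$ terminals. Let $S_Q\subseteq Q$ be the lightest cut found over all partitions.

Let $S^*$ be an optimal solution. One of the partitions groups the terminals of $Q\setminus S^*$ by their components in $G\setminus S^*$, and puts each terminal of $Q\cap S^*$ in a group of its own. For this partition $S^*\cap Q$ is a multiway cut. Hence $w(S_Q)\le2w(S^*\cap Q)$.

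The set $S\cup\bigcup_QS_Q$ is thus feasible, and its weight is at most
$$(5\alpha+2)\cdot\mathsf{OPT}=O\!\left(\frac{\log k}{\log\log k}\right)\cdot\mathsf{OPT}.$$
The total running time is $2^{O(k^2\log k)}n^{O(1)}$. ∎
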